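\documentclass[conference,10pt,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Short proofs for efficiently decodable insertion/deletion codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guruswami and Li gave efficiently decodable codes for worst-case
insertions and deletions in three settings: (i) binary codes of rate close
to 1; (ii) positive-rate codes over a fixed alphabet for an error fraction
close to 1; and (iii) positive-rate $k$-ary codes for an error fraction
close to $1-2/(k+1)$. We prove all three theorems, with the same or better
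parameters, by one short argument: find the nearest word in a trellis,
apply the triangle inequality, and call a Reed--Solomon decoder. The proof
uses no buffers, decoding windows, synchronization strings or pseudorandom
sample spaces, and it assumes no earlier result on insertion/deletion
codes.
\end{abstract}

\section{Introduction}

An insertion or deletion shifts all later symbols, so the decoder of a
concatenated code does not know where the inner blocks begin. Schulman and
Zuckerman \cite{SZ} were the first to overcome this with an efficient,
asymptotically good code. Guruswami and Li \cite{GL} did so at the extremes
of high rate and high noise, extending the deletion codes of Guruswami and
Wang \cite{GW} and of Bukh and Guruswami \cite{BG}. This paper gives a
simpler, self-contained proof of their results.

Write $\Delta$ for the insertion/deletion distance. Suppose the transmitted
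word $c$ lies in a set, possibly much larger than the code, in which we can
quickly find a word $z$ nearest to the received string $s$. Then
\begin{equation}\label{eq:triangle}
  \Delta(z,c)\le\Delta(z,s)+\Delta(s,c)\le 2\Delta(s,c).
\end{equation}
After this step the error pattern plays no role. It remains to show that
two nearby words of the set agree in many blocks, which is what a
Reed--Solomon decoder needs.

\subsection{Prior Results}

The three main theorems of \cite{GL} provide the following codes of block
length $N$.

1) Binary codes of rate $1-\tilde O(\sqrt\eps)$ for an $\eps$ fraction of
insertions/deletions, with construction, encoding and decoding in time
$N^{\poly(1/\eps)}$.

2) Codes of rate $\Omega(\eps^5)$ and alphabet size $\poly(1/\eps)$ for a
$1-\eps$ fraction, with the same running times.

3) For each $k\ge2$, $k$-ary codes of rate $(\eps/k)^{O(\eps^{-12})}$ for a
$1-\frac2{k+1}-\eps$ fraction, with construction in time
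$O_{k,\eps}(N\log^2N)$ and decoding in time $O_{k,\eps}(N^3\polylog N)$.

\noindent
Variants of the first two run in time $\poly(N)(\log N)^{\poly(1/\eps)}$ at
a lower rate. The first proof separates blocks by buffers of zeros and
counts the ways in which buffers can be destroyed or forged. The other two
decode many overlapping windows, and import the distance of their codes
from \cite{GW,BG}.

Later work gave other proofs and better parameters. Haeupler and Shahrasbi
\cite{HS} approached the Singleton bound over large constant alphabets by
combining synchronization strings with near-MDS codes; the survey
\cite{survey} has a streamlined account. Synchronization strings also give
binary codes of rate $1-\tilde O(\sqrt\eps)$ \cite{HSV}. Cheng, Jin, Li and
Wu \cite{CJLW} and Haeupler \cite{Haeupler} reached rate
$1-O(\eps\log^2(1/\eps))$ by derandomizing the document exchange protocol
of Irmak, Mihaylov and Suel \cite{IMS}. Cheng, Jin, Li, Wei and Zheng
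\cite{CJLWZ} obtained linear codes of rate $\Omega(\eps^4)$ in the second
setting, with inner codes drawn from small-bias spaces. For deletions,
Bukh, Guruswami and H{\aa}stad \cite{BGH} raised the fraction in the third
setting to $1-\frac{2}{k+\sqrt k}-\eps$.

\subsection{Our Results and Techniques}

We prove the following, which imply the three theorems of \cite{GL} and
both variants.
\begin{enumerate}
\item Binary codes of rate $1-O(\eps\log^2(1/\eps))$ for an $\eps$
fraction, in time $N^{O(1)}$ (Theorem~\ref{thm:rate}).
\item Codes of rate $\Omega(\eps^4/\log(1/\eps))$ and alphabet size
$O(\eps^{-2})$ for a $1-\eps$ fraction (Theorem~\ref{thm:noise}).
\item $k$-ary codes of rate $\eps^{O(\eps^{-2})}/\log k$ for a
$1-\frac2{k+1}-\eps$ fraction (Theorem~\ref{thm:kary}).
\end{enumerate}
For fixed $k$ and $\eps$, the last two are constructed in time $O(N)$ and
decoded in time $O(N^3\polylog N)$. Our contribution is the proof, and we
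claim no new record for the parameters.

The high-rate code sends the message followed by a protected sketch. This
layout, and the recovery of block hashes at successively halved scales,
follow \cite{IMS,CJLW,Haeupler}. What changes is the hash. In \cite{CJLW}
it is a sequence of self-matching hash functions, found in an almost
$\kappa$-wise independent space and protected by algebraic-geometric codes.
Here it is the residue modulo a single prime, as in Karp and Rabin
\cite{KR}. We choose the prime to separate all short words that are
\emph{close to} substrings of the message. Such a prime exists by counting
divisors, as in the syndrome compression of Sima, Gabrys and Bruck
\cite{SGB}. The words with prescribed residues form a small trellis, so
\eqref{eq:triangle} applies.

The high-noise decoder, a dynamic program followed by list decoding, is the
one used for linear codes in \cite{CJLWZ}. The codes are essentially those
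of \cite{GW,BG,GL}: indexed Reed--Solomon codes over a greedy code,
followed, for small alphabets, by the oscillating words of \cite{BZ,BG}.
One lemma, a shortened form of the concatenation argument in \cite{BG,BGH},
handles every layer. It holds for arbitrary outer words, so by
\eqref{eq:triangle} it gives both the distance of the code and the
correctness of the decoder.

\section{Preliminaries}

Logarithms are to base 2, $[k]=\{0,\dots,k-1\}$, and all algorithms are
deterministic. A \emph{substring} is contiguous and may be empty. Let
$\LCS(u,v)$ be the length of a longest common subsequence, so that
$\Delta(u,v)=|u|+|v|-2\LCS(u,v)$. For words of equal length $N$ put
\[
  \lambda(u,v)=\frac{\LCS(u,v)}{N}=1-\frac{\Delta(u,v)}{2N}.
\]
Cutting an optimal alignment shows that if $u=u_1\cdots u_r$, then every
$v$ can be written as $v_1\cdots v_r$ with
\begin{equation}\label{eq:split}
  \textstyle\sum_i\Delta(u_i,v_i)=\Delta(u,v).
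\end{equation}

A code $C\subseteq[k]^N$ has rate $\log|C|/(N\log k)$. It is decodable from
a $\delta$ fraction of insertions/deletions if the decoder returns $c\in C$
on every $s$ with $\Delta(c,s)\le\delta N$. As in \cite{GL}, constructing a
code means producing descriptions of its encoder and decoder.

We use three classical algorithms. The field $\FF_{2^b}$ can be constructed
in time $\poly(b)$ \cite{Shoup}. The other two decode Reed--Solomon codes.

\begin{fact}[Syndrome decoding \cite{Massey}]\label{fact:syndrome}
Let $p>r$ be prime. A vector $v\in\FF_p^r$ with at most $t$ nonzero entries
can be computed from its power sums $\sum_{i=1}^r v_i\,i^j$, $0\le j<2t$,
in time $\poly(r,t,\log p)$.
\end{fact}

\begin{fact}[List decoding \cite{Sudan,RR}]\label{fact:sudan}
Let $1\le d\le q$ and $y:\FF_q\to\FF_q$. There are $O(\sqrt{q/d})$
polynomials of degree less than $d$ that agree with $y$ in at least
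$2\sqrt{dq}$ points, and they can be listed with $O(q^3)$ field operations.
\end{fact}

A \emph{trellis} is a directed acyclic graph with a start vertex, an end
vertex and a symbol on each edge. Its \emph{words} are those spelled by
paths from start to end, and its \emph{size} is the number of vertices and
edges. The next lemma is the usual edit-distance computation; see Wagner
\cite{Wagner}.

\begin{lemma}\label{lem:trellis}
Given a trellis of size $S$ and a string $s$, a word $z$ of the trellis
minimizing $\Delta(z,s)$ can be found in $O(S(|s|+1))$ steps.
\end{lemma}
\begin{proof}
Form a graph on the pairs $(v,j)$, with $v$ a vertex and $0\le j\le|s|$.
Add arcs $(v,j)\to(v,j+1)$ of cost 1. For each edge $v\to v'$, add arcs
$(v,j)\to(v',j)$ of cost 1, and an arc $(v,j)\to(v',j+1)$ of cost 0
whenever the edge is labeled $s_{j+1}$. Paths from $(\text{start},0)$ to
$(\text{end},|s|)$ are the alignments of $s$ with words of the trellis, and
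the cost counts unmatched symbols. The graph is acyclic, so a cheapest path
can be found in linear time.
\end{proof}

\section{High Rate}\label{sec:rate}

To protect the sketch we need some asymptotically good binary code. The
following one is a special case of Theorem~\ref{thm:kary}. It is derived at
the end of Section~\ref{sec:noise}, which does not depend on this section.

\begin{lemma}\label{lem:tail}
For every $h\ge1$ there is a binary code for $h$-bit messages, of length
$O(h)$, that can be constructed, encoded, and decoded from a $1/4$ fraction
of insertions/deletions in time $\poly(h)$.
\end{lemma}

Fix a power of two $D\ge2$ and an integer $n\ge D$, and put
\[
  \ell=\lceil\log n/\log D\rceil,\qquad M=nD\ell .
\]
Then $D^\ell\le n^2$ and $2^\ell\le M\le n^3$. All implied constants in
this section are absolute. We read binary words as integers in base 2. For
$x\in\{0,1\}^M$, let $B(x)$ be the set of binary words of length at most
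$D\ell$ that lie within distance $\ell$ of some substring of $x$.

\begin{lemma}\label{lem:prime}
Given $x$, one can find in time $n^{O(1)}$ a prime $p$ with
$M<p\le n^{O(1)}$ such that distinct words of $B(x)$ of the same length are
distinct modulo $p$.
\end{lemma}
\begin{proof}
A word of $B=B(x)$ arises from a substring of $x$ by a sequence of at most
$(D+1)\ell$ operations ``copy'', ``delete'', ``insert 0'' and ``insert 1'',
of which at most $\ell$ are not copies. The substring, together with the
positions and kinds of the non-copies, determines the word. Hence
\begin{align*}
  |B|&\le(M+1)^2\,3^\ell\sum_{j\le\ell}\binom{(D+1)\ell}{j}\\
     &\le(M+1)^2\bigl(3e(D+1)\bigr)^\ell=n^{O(1)},
\end{align*}
and $B$ can be listed in time $n^{O(1)}$. A nonzero difference of two words
of $B$ has at most $D\ell$ prime factors. So one of the first
$M+D\ell|B|^2+1$ primes exceeds $M$ and divides no such difference. These
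primes are at most $n^{O(1)}$, and we try them in order.
\end{proof}

\begin{theorem}\label{thm:rate}
There is $\eps_0>0$ such that for every $0<\eps<\eps_0$ and infinitely many
$N$, some binary code of length $N$ and rate $1-O(\eps\log^2(1/\eps))$ can
be constructed, encoded, and decoded from an $\eps$ fraction of
insertions/deletions in time $N^{O(1)}$.
\end{theorem}
\begin{proof}
Let $D$ be the largest power of two not exceeding $1/\eps$, and take any
$n\ge D$. For a message $x\in\{0,1\}^M$, let $p$ be the prime of
Lemma~\ref{lem:prime}. The \emph{scales} are
$m=D\ell,D\ell/2,\dots,\ell$. For $z\in\{0,1\}^M$, cut $z$ into blocks of
length $m$, and let $\varphi_m(z)\in\FF_p^{M/m}$ list their residues.

The \emph{sketch} of $x$ consists of $p$ and, for each scale $m$, the first
$32n$ power sums of $\varphi_m(x)$, as in Fact~\ref{fact:syndrome}. Write
each of these numbers with the same number $O(\log n)$ of bits, chosen
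independently of $x$. Since $p>2^\ell$ and $\log n\le\ell\log D$, the
length $h$ of the sketch satisfies
\[
  32n\ell\le h=O(n\ell\log^2D)=O\bigl(M\eps\log^2(1/\eps)\bigr).
\]
The codeword is $xw$, where $w$ encodes the sketch by Lemma~\ref{lem:tail}.
As $h\le|w|=O(h)$, the rate is as claimed. For small $\eps_0$ we also have
$N\le2M$, so there are at most $\eps N\le2n\ell$ errors.

Decode a received string $s$ as follows.

1) Write $s=s's''$ with $|s'|=M$, and decode the sketch from $s''$. Set
$z=0^M$ and $m=D\ell$.

2) Subtract the power sums of $\varphi_m(z)$ from those of $\varphi_m(x)$,
and recover $\varphi_m(x)$ by Fact~\ref{fact:syndrome} with $t=16n$. If
$m=\ell$, these residues are the blocks of $x$; output them and stop.

3) Replace $z$ by a word nearest to $s'$ among those with
$\varphi_m(z)=\varphi_m(x)$. Halve $m$ and return to step 2.

\smallskip
\textsc{Correctness.}
We have $|s|\ge N-2n\ell\ge M$. By \eqref{eq:split}, $s=s_1s_2$ with
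$\Delta(x,s_1)+\Delta(w,s_2)\le2n\ell$. Moving this cut to position $M$
shifts it by at most $2n\ell$, so
\[
  \Delta(x,s')\le4n\ell,\qquad \Delta(w,s'')\le4n\ell\le|w|/4 .
\]
Thus step 1 finds the sketch.

Step 2 succeeds if $z$ and $x$ differ in at most $16n$ blocks of length
$m$. This holds at first, when there are only $n$ blocks. Now consider the
word $z$ chosen in step 3, with blocks $z_i$ of length $m$, and let $x_i$
be the blocks of $x$. By \eqref{eq:triangle}, $\Delta(z,x)\le8n\ell$. By
\eqref{eq:split}, $x$ can be cut into substrings $y_i$ with
$\sum_i\Delta(z_i,y_i)\le8n\ell$. Hence $\Delta(z_i,y_i)\le\ell$ for all
but at most $8n$ indices $i$. For each such $i$, the words $z_i$ and $x_i$
both lie in $B(x)$ and have the same residue, so $z_i=x_i$. Therefore $z$
and $x$ differ in at most $8n$ blocks of length $m$, and so in at most
$16n$ blocks of length $m/2$, as required.

\smallskip
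\textsc{Runtime.}
Only step 3 needs comment. Take vertices $(j,a)$ for $0\le j\le m$ and
$a\in\FF_p$, with an edge labeled $\beta\in\{0,1\}$ from $(j,a)$ to
$(j+1,2a+\beta)$. Paths from $(0,0)$ to $(m,a)$ spell exactly the $m$-bit
words with residue $a$. Joining one such graph per block in series gives a
trellis of size $O(Mp)=n^{O(1)}$ for the words allowed in step 3, and
Lemma~\ref{lem:trellis} applies.
\end{proof}

\begin{remark*}
The constant in Lemma~\ref{lem:tail} is very large. Since
$h\ge32n\ell\log D$, the word $w$ suffers only a $1/(8\log D)$ fraction of
errors, so the code of \cite{SZ} may be used instead. With that choice this
section can be read without the next.
\end{remark*}

\section{High Noise}\label{sec:noise}

Throughout this section $R\ge4$ is a power of two, $K=16R^2$, and $q=2^b$
with $b\ge R$. In particular $R^2$ divides $q$. A map from symbols to words
acts on strings symbol by symbol. For a finite field $\FF$ and a function
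$y:\FF\to\FF$, let $\hat y$ be the string of pairs $(\alpha,y(\alpha))$,
$\alpha\in\FF$, in a fixed order. Let $\agr(y,y')$ be the fraction of
points at which $y$ and $y'$ agree. Since the first coordinates are
distinct,
\[
  \lambda(\hat y,\hat y')=\agr(y,y').
\]

Both high-noise codes are instances of the following theorem.

\begin{theorem}\label{thm:decode}
Let $I:\FF_q^2\to\Sigma^m$, $N=qm$ and $0\le\theta\le1-8/R$. Suppose that
$I$ can be evaluated in time $m\polylog N$, and that all functions
$y,y':\FF_q\to\FF_q$ satisfy
\begin{equation}\label{eq:hyp}
  \lambda\bigl(I(\hat y),I(\hat y')\bigr)\le\theta+4\agr(y,y').
\end{equation}
Then $C=\{I(\hat f): f\in\FF_q[X],\ \deg f<q/R^2\}$ has $2^{qb/R^2}$
codewords. It can be encoded, and decoded from a $1-\theta-8/R$ fraction of
insertions/deletions, in time $O(N^3\polylog N)$.
\end{theorem}
\begin{proof}
Given $s$, call a function $y$ \emph{close} if
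$\Delta(I(\hat y),s)\le(1-\theta-8/R)N$. The decoder has three steps.

1) Find a function $y$ minimizing $\Delta(I(\hat y),s)$.

2) List the polynomials $f$ of degree less than $q/R^2$ with
$\agr(f,y)\ge2/R$, by Fact~\ref{fact:sudan}.

3) Output the close polynomial on this list.

\smallskip
\textsc{Correctness.}
If $y$ and $y'$ are both close, the triangle inequality gives
$\lambda(I(\hat y),I(\hat y'))\ge\theta+8/R$, so $\agr(y,y')\ge2/R$ by
\eqref{eq:hyp}. The transmitted polynomial is close, hence so is the
function found in step 1, and the transmitted polynomial is on the list.
Distinct polynomials of degree less than $q/R^2$ have agreement below
$1/R^2$, so no other one is close. Taking $s\in C$ shows also that distinct
polynomials give distinct codewords.

\smallskip
\textsc{Runtime.}
The words $I(\hat y)$ form a trellis of size $O(q^2m)$: it has one section
for each $\alpha$, made of $q$ parallel paths spelling the words
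$I(\alpha,\beta)$. As $|s|\le2N$, step 1 takes $O(N^3)$ steps by
Lemma~\ref{lem:trellis}. Step 2 takes $O(q^3)$ field operations. Step 3
encodes $O(R)=O(\log N)$ polynomials and computes their distances to $s$,
each in time $N^2\polylog N$.
\end{proof}

\subsection{Decoding against $1-\eps$ insertions/deletions}

To verify \eqref{eq:hyp} we follow $\lambda$ through a concatenation. The
parameter $\rho$ below is 0 until the next subsection. In that case the
hypothesis just says that $\lambda\le\delta$ for distinct inner codewords.

\begin{lemma}\label{lem:concat}
Let $E:\Gamma\to\Sigma^m$ and $\rho,\delta\ge0$. Suppose that
\[
  \LCS(u,v)\le\rho(|u|+|v|)+\delta m
\]
whenever $u$ and $v$ are substrings of the images of two distinct symbols.
Then for all $a,a'\in\Gamma^n$,
\[
  \lambda\bigl(E(a),E(a')\bigr)\le2\bigl(\rho+\delta+\lambda(a,a')\bigr).
\]
\end{lemma}
\begin{proof}
View a common subsequence as a noncrossing matching of positions. Group its
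edges by the pair $(i,j)$ of blocks that they join. Each group is
consecutive, and $i+j$ increases from one group to the next, so there are
fewer than $2n$ groups.

The groups with $a_i\ne a'_j$ span disjoint substrings, of total length at
most $2nm$. By hypothesis they contain at most $2nm\rho+2n\delta m$ edges.

Among the groups with $a_i=a'_j$, choose a maximal family in which no two
share a block. It gives a common subsequence of $a$ and $a'$, so it uses at
most $2\LCS(a,a')$ blocks. By maximality, every edge of a group with
$a_i=a'_j$ has an endpoint in one of these blocks. So there are at most
$2m\LCS(a,a')$ such edges. Add the two bounds and divide by $nm$.
\end{proof}

The inner code is a greedy code under a short Reed--Solomon code. The
second layer serves only to make the greedy search fast.

\begin{lemma}\label{lem:inner}
There is a map $E:\FF_q^2\to[K]^m$ with $m\le16R^2b$ whose values at
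distinct arguments satisfy $\lambda\le4/R$. After preprocessing in time
$b^{O(R\log R)}$, it can be evaluated in time $\poly(b)$.
\end{lemma}
\begin{proof}
Let $r=2^g$ be the least power of two with $gr\ge2Rb$. Then $r>R$ and
$gr\le8Rb$. Put $t=2gR$. A word of $[K]^t$ has a common subsequence of
length $2g$ with at most
\[
  \binom{t}{2g}^2K^{t-2g}\le\Bigl(\frac{e^2R^2}{K}\Bigr)^{2g}K^t
  \le\frac{K^t}{r^2}
\]
words, itself included. Greedy selection therefore finds $r^2$ words with
pairwise $\lambda<1/R$, in time $K^{O(t)}=b^{O(R\log R)}$. Tabulate them as
a map $G:\FF_r^2\to[K]^t$.

There are $2^{gr/R}\ge q^2$ polynomials over $\FF_r$ of degree less than
$r/R$. Read the $2b$ bits of an element of $\FF_q^2$, padded with zeros, as
the coefficients of such a polynomial $f$, and let $E$ send it to
$G(\hat f)$. The length is $rt\le16R^2b$. Distinct polynomials have
agreement below $1/R$, so Lemma~\ref{lem:concat} gives
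$\lambda\le2(1/R+1/R)$. Evaluation takes time $\poly(r)=\poly(b)$.
\end{proof}

Applying Lemma~\ref{lem:concat} to $E$ gives, for all $y,y':\FF_q\to\FF_q$,
\begin{equation}\label{eq:large}
  \lambda\bigl(E(\hat y),E(\hat y')\bigr)\le8/R+2\agr(y,y').
\end{equation}
We state the two theorems for $\eps<1/3$. Larger $\eps$ are covered by the
case $\eps=1/4$.

\begin{theorem}\label{thm:noise}
For every $0<\eps<1/3$ and infinitely many $N$, there is a code of length
$N$, alphabet size $O(\eps^{-2})$ and rate $\Omega(\eps^4/\log(1/\eps))$
that can be constructed in time $(\log N)^{\poly(1/\eps)}$. It can be
encoded, and decoded from a $1-\eps$ fraction of insertions/deletions, in
time $O(N^3\polylog N)$.
\end{theorem}
\begin{proof}
Let $R$ be the least power of two with $R\ge16/\eps$, and take any
$b\ge R$. By \eqref{eq:large}, Theorem~\ref{thm:decode} applies with $I=E$
and $\theta=8/R$. The error fraction is $1-16/R\ge1-\eps$. The code carries
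$qb/R^2$ bits in at most $16R^2qb$ symbols, so its rate is at least
$1/(16R^4\log K)$. The construction consists of building the fields and the
preprocessing of Lemma~\ref{lem:inner}.
\end{proof}

\subsection{Decoding against $1-\frac2{k+1}-\eps$ insertions/deletions}

One more layer reduces the alphabet. Fix $k\ge2$ and put $L=R^K$. Define
$W:[K]\to[k]^L$ by
\[
  W(j)_t=\lfloor t/R^j\rfloor\bmod k\qquad(0\le t<L).
\]
Thus $W(j)$ cycles through the $k$ letters in runs of length $R^j$.

\begin{lemma}\label{lem:waves}
If $i<j$ and $u,v$ are substrings of $W(i),W(j)$ respectively, then
\[
  \LCS(u,v)\le\frac{|u|+|v|}{k+1}+\frac LR .
\]
\end{lemma}
\begin{proof}
Cut a longest common subsequence along the runs of $W(j)$. This gives at
most $L/R^j$ pieces, each repeating a single letter. Any $h$ consecutive
positions of $W(i)$ contain that letter at most $h/k+R^i$ times. So a piece
of length $g$ spans at least $kg-kR^i$ positions of $u$, and at least $g$
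positions of $v$. Summing over the pieces,
\[
  |u|+|v|\ge(k+1)\LCS(u,v)-kR^iL/R^j .
\]
The last term is at most $kL/R$ in absolute value.
\end{proof}

\begin{theorem}\label{thm:kary}
For every $k\ge2$, every $0<\eps<1/3$ and infinitely many $N$, there is a
code $C\subseteq[k]^N$ of rate at least $\eps^{O(\eps^{-2})}/\log k$ that
can be constructed in time $O_{k,\eps}(N)$. It can be encoded, and decoded
from a $1-\frac2{k+1}-\eps$ fraction of insertions/deletions, in time
$O_{k,\eps}(N^3\polylog N)$.
\end{theorem}
\begin{proof}
Let $R$ be the least power of two with $R\ge26/\eps$, take any $b\ge R$,
and let $I=W\circ E$. By Lemma~\ref{lem:waves}, Lemma~\ref{lem:concat}
applies to $W$ with $\rho=1/(k+1)$ and $\delta=1/R$. Together with
\eqref{eq:large} it gives
\[
  \lambda\bigl(I(\hat y),I(\hat y')\bigr)
  \le\frac2{k+1}+\frac{18}R+4\agr(y,y').
\]
Theorem~\ref{thm:decode} now decodes a fraction
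$1-\frac2{k+1}-\frac{26}R\ge1-\frac2{k+1}-\eps$. The rate is at least
$1/(16R^4L\log k)$, and $L=R^{16R^2}=(1/\eps)^{O(\eps^{-2})}$. The
construction takes time $(\log N)^{O(R\log R)}$, plus $O_{k,\eps}(1)$ to
tabulate $W$, which is $O_{k,\eps}(N)$ in total.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Take $k=2$ and $\eps=1/12$ in Theorem~\ref{thm:kary}. The error fraction is
$1/4$, while $R$ and the lower bound on the rate are absolute constants.
The code with parameter $b$ carries $2^bb/R^2$ bits, and this number at
most quadruples when $b$ increases by one. So the least $b\ge R$ for which
it is at least $h$ gives a code of length $O(h)$. Pad the message with
zeros.
\end{proof}

\end{document}
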